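# Exact Fixed Points of the Density Matrix Renormalization Group for the Ising Model in a Transverse Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in closed form a fixed point of the Density Matrix Renormalization Group for the Ising model in a transverse field, for every coupling and every number $\chi=2^m$ of kept states. It is the unique state of lowest energy among the real, translation invariant Gaussian states with at most that many kept states, and it is governed by a classical modular equation. The state orders at $J/\Gamma=1-k_{2m+1}^2$, where $k_n$ is the $n$-th singular modulus. At fixed $\chi$ the magnetic exponent is $1/2$. Outside a window of width $O(m\,e^{-\pi\sqrt{2m}})$ we prove that the state has the exact Ising exponents.

PACS numbers: 75.10.Jm, 05.50.+q, 64.60.Ak

## 1 Introduction

The Density Matrix Renormalization Group (DMRG) of White [1] keeps the $\chi$ most probable eigenstates of a block density matrix. Its fixed points are matrix product states [2], which solve nonlinear equations and are normally found by computer.

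Martín-Delgado and Sierra [3] proposed an analytic version and tested it on the Ising model in a transverse field (ITF model). They combined two-site blocks with the density matrix of an approximate target state. Their best estimates were $g_c=0.40$, $\nu=1.41$ and $\beta=0.38$, against the exact values $1/2$, $1$ and $1/8$. They attributed part of the error to keeping only two states.

Several other analytic schemes exist. The self-dual blocking of Fernandez-Pacheco [4] gives $g_c$ and $\nu$ exactly, but not the magnetic or dynamical exponent. Wavelet circuits give accurate analytic approximations to critical ground states [5]. The untruncated density matrix of the ITF model is known [6], and the exact matrix product state has been truncated by renormalization of its transfer matrix [7]. None of these solves the DMRG equations at finite $\chi$.

Three works come closer to that problem.

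- Tsang [8] reduced Baxter's truncated corner transfer matrix equations for the square-lattice Ising model to a small nonlinear system, and solved it numerically.
- Jones et al. [9] found the optimal states in a subfamily of Gaussian matrix product states, essentially the case $C=1$ of Eq. (2.3) below.
- Liu et al. [10] optimized general matrix product states numerically. They found a shifted transition with $\beta=1/2$, crossing over to $\beta=1/8$. For $\chi=2$ and $4$ it lies at $\Gamma/J=1.0717967$ and $1.0143343$.

Here we solve the variational problem over Gaussian states exactly, for all $\chi=2^m$, and show that the solutions are DMRG fixed points. To our knowledge no such solution was known beyond mean field theory. The two numbers just quoted are reproduced by $8-4\sqrt3$ and $\big(\tfrac12+\sqrt{\sqrt5-2}\,\big)^{-1}$, and we prove the crossover for our states.

Sect. 2 reviews the DMRG on Gaussian states. Sect. 3 contains the exact solution. In Sect. 4 we derive the critical point and the exponents and compare them with earlier results. Sect. 5 gives our conclusions.

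## 2 The DMRG on Gaussian States: Brief Review

The ITF Hamiltonian is

$$H=-\Gamma\sum_j\sigma^x_j-J\sum_j\sigma^z_j\sigma^z_{j+1},\qquad \Gamma,J>0,\qquad g=\frac J{2\Gamma}.\tag{2.1}$$

The Jordan–Wigner transformation gives Majorana operators with $\sigma^x_j=ia_jb_j$ and $\sigma^z_j\sigma^z_{j+1}=-ia_{j+1}b_j$.

For a function $f$ of $z=e^{i\theta}$ we write $\hat f_r$ for its Fourier coefficients, $\oint f$ for its mean, and $\tilde f(z)=f(1/z)$. We also put $a(f)=\sum\hat f_ja_j$ and $b(f)=\sum \hat f_jb_j$. The Hardy space $H^2$ consists of the $L^2$ functions with $\hat f_r=0$ for $r<0$.

A real, translation invariant, pure Gaussian state is specified by $\langle ia_jb_l\rangle=\hat q_{j-l}$, where the symbol $q$ has real Fourier coefficients and $|q|=1$. Equivalently, $ia(qf)b(f)=1$ on the state for every normalized $f$ with real coefficients. The energy per site is

$$E[q]=-\oint wq,\qquad w(z)=\Gamma-J/z.\tag{2.2}$$

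The ground state has $q=\tilde w/|w|$ and energy $e_\infty=-\oint|w|$.

The correlations across a cut form two Hankel matrices. By Kronecker's theorem their total rank is a finite number $n$ exactly when $q$ is rational of degree $n$. In that case

$$q=\pm B/C,\qquad \deg B+\deg C=n,\tag{2.3}$$

where $B$ and $C$ are coprime finite Blaschke products with real coefficients. We normalize them by $B(-1)=C(-1)=1$, so that a real zero $\lambda$ contributes the factor $A_\lambda(z)=(\lambda-z)/(1-\lambda z)$. We call $q$ *normalized* if the sign in (2.3) is $+$. We put

$$Z=zBC,\qquad N=\deg Z=n+1,$$

and denote by $\mathcal R_n$ the set of symbols of degree at most $n$. The variational target state of [3] is the element $A_0/A_{\tanh\alpha}$ of $\mathcal R_2$.

Now split the chain into a left block $j<0$, the site $0$, and a right block $j>0$. A pair $a(qf),b(f)$ is *frozen* if both modes lie in the same block. For the right block this means $f\in zCH^2$, and for the left block $f\in\bar B\,(H^2)^\perp$. The remaining, active, modes are

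$$b(\bar Bf),\quad a(\bar Cf),\qquad f\in\mathcal K:=H^2\ominus ZH^2,\qquad \dim\mathcal K=N.$$

Each block contains $n$ of them.

The block density matrix is pure on the frozen modes and has full rank on the active ones. For $n=2m$ a block therefore keeps $\chi=2^m$ states. For $n=2m+1$ one active mode is unpaired. The state is then an equal mixture of two spin states exchanged by the spin flip, each with $\chi=2^m$ [11,12]. Thus $\mathcal R_{2m+1}$ is the set of our Gaussian states with at most $2^m$ kept states.

The intertwiner $T$, in the language of [3], fills the frozen pairs. For normalized $q$ and a real orthonormal basis $f_j$ of $\mathcal K$, the superblock Hamiltonian is

$$T^\dagger HT=\text{const}-\sum_{j,l}\big\langle f_j,(\tilde w/q)f_l\big\rangle\; i\,a(\bar Cf_j)\,b(\bar Bf_l).\tag{2.4}$$

A state is a *fixed point of one-site DMRG* if it is the ground state of its own superblock Hamiltonian. Its energy is then stationary under every variation of the matrix product tensor, Gaussian or not [13].

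## 3 Exact Solution for the ITF Model

Let $\mathbf K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2\phi)^{-1/2}d\phi$. Put $p_0=0$, and for $n\ge1$ define $p_n\in(0,1)$ by

$$\mathbf K(p_n)=\sqrt n\,\mathbf K(1-p_n).\tag{3.1}$$

Thus $p_n=1-k_n^2$, where the singular modulus $k_n$ is an algebraic number [14]. For a given degree $n$ we set

$$(h,h')=(\Gamma,J)\quad(n\text{ even}),\qquad (h,h')=(J,\Gamma)\quad(n\text{ odd}).$$

For $\max(0,h'-h)<\kappa<h+h'$ we define two moduli and a function $G$ by

$$\mu_1\mu_2=(h'/h)^2,\qquad(1-\mu_1)(1-\mu_2)=(\kappa/h)^2,\tag{3.2}$$

$$G(\kappa)=\frac1h\Big[\mathbf K(\mu_1)\mathbf K(\mu_2)-N\,\mathbf K(1-\mu_1)\mathbf K(1-\mu_2)\Big].\tag{3.3}$$

The equation $G=0$ is the modular equation of degree $N$ between $\mu_1$ and $1-\mu_2$.

**Theorem 1.**

1. *The energy has a normalized stationary point of degree $n$ if and only if $h/h'>p_n$. This point, $q_n$, is unique and is a fixed point of one-site DMRG.*
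2. *The unique minimizer of $E$ in $\mathcal R_n$ is $q_n$ if $h/h'>p_n$, and $q_{n-1}$ otherwise.*
3. *The state $q_n$ is given explicitly by Eqs. (3.5), (3.10) and (3.11), in terms of the unique root $\kappa_n$ of $G$.*
4. *For $h\ge h'$ its energy is*

$$E[q_n]=e_\infty+\frac2\pi\int_0^{\kappa_n}\kappa\,G(\kappa)\,d\kappa.\tag{3.4}$$

For $h<h'$ the energy is given by Eq. (3.13). In Sects. 3.1–3.4, $q=B/C$ denotes an arbitrary normalized stationary point of degree $n$.

### 3.1 The Stationarity Equation

Let $p_B,p_C$ be the monic numerators of $B,C$. Varying them gives $\delta q/q=\bar u-u$, where $\bar u=\delta p_B/p_B-\delta p_C/p_C$. Since $p_B$ and $p_C$ are coprime, $u$ runs over all elements of $z(H^2\ominus BC\,H^2)$ with real coefficients.

Put $F=wq-\tilde w/q$, and let $F_+$ be its part with positive Fourier indices. As $\tilde F=-F$, we have $\delta E=-\langle u,F_+\rangle$. Stationarity therefore means $F_+\in ZH^2$, an interpolation condition of the kind familiar in $L^2$ rational approximation [15].

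On the other hand,

$$F\bar Z=(w/z)\,\bar C^2-(\tilde w/z)\,\bar B^2$$

has no positive Fourier modes, and so neither has $F_+\bar Z$. Hence $F_+\bar Z$ is a constant $\kappa$, and

$$wq-\tilde w/q=\kappa\,(Z-1/Z),\qquad\kappa=JB(0)^2.\tag{3.5}$$

If $\kappa$ vanished, $q^2=\tilde w/w$ would have a simple zero at $z=0$. So $\kappa>0$.

We introduce the rational functions

$$x=w\tilde w=\Gamma^2+J^2-\Gamma J(z+1/z),\qquad y=\tfrac12(wq+\tilde w/q),\qquad\zeta=(-1)^nZ.$$

Eq. (3.5) gives

$$y^2=x+\tfrac14\kappa^2(\zeta-1/\zeta)^2,\qquad y(1)=h-h',\qquad y(-1)=\Gamma+J.\tag{3.6}$$

On the arc $0\le\theta\le\pi$ we write $\zeta=e^{i\varphi}$. Since $Z$ is a Blaschke product, $\varphi$ increases from $0$ to $N\pi$. There $y$ is real and $y^2=x-\kappa^2\sin^2\varphi$.

### 3.2 The Superblock Ground State

At $\varphi=\pi/2$ we have $\kappa^2\le x<(\Gamma+J)^2$, so $\kappa<\Gamma+J$. If $\kappa>|\Gamma-J|$, let $\theta_1$ be the angle at which $x=\kappa^2$. Otherwise let $\theta_1=0$. Three facts follow from (3.6).

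- For $\theta>\theta_1$ we have $y^2>\kappa^2\cos^2\varphi$. As $y(-1)>0$, this gives $y>\kappa|\cos\varphi|$.
- For $0<\theta<\theta_1$ we have $y^2<\kappa^2\cos^2\varphi$, and so $\varphi<\pi/2$. Also $\varphi(\theta_1)<\pi/2$, for otherwise $y^2$ would have a simple zero at $\theta_1$.
- If $h\le h'$, then $\kappa>h'-h$. This is clear for $h=h'$. For $h<h'$ the function $y$ changes sign, which requires $\theta_1>0$.

In particular $\kappa$ lies in the domain of $G$, and

$$y+\kappa\cos\varphi>0\qquad(0<\theta\le\pi).\tag{3.7}$$

Since $Z\mathcal K\perp\mathcal K$, multiplication by $Z$ or $\bar Z$ has no matrix elements within $\mathcal K$. By (3.5), $\tilde w/q=y-i\kappa\,\mathrm{Im}\,Z$. The matrix in (2.4) therefore equals $\langle f_j,(y+\kappa\cos\varphi)f_l\rangle$, which is positive definite by (3.7).

In its eigenbasis the unique ground state of (2.4) has $ia(\bar Cf_j)b(\bar Bf_j)=1$ for all $j$. This is the state $q$ itself, so $q$ is a DMRG fixed point. We also note that

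$$E[q]=-\oint(y+\kappa\cos\varphi)<0.\tag{3.8}$$

### 3.3 Integration of the Stationarity Equation

Put $v=\zeta y$, which is analytic in the unit disc. By (3.6), the point $(\zeta(z),v(z))$ lies on the elliptic curve

$$v^2=x\zeta^2+\tfrac14\kappa^2(1-\zeta^2)^2,$$

which is smooth unless $x=0$ or $x=\kappa^2$. We integrate the differentials

$$\omega_1=\frac{d\zeta}v,\qquad\omega_2=\tfrac12\kappa^2(1+\zeta^2)\frac{d\zeta}v$$

on this curve, from the point $o=(0,\kappa/2)$ to $(\zeta(z),v(z))$, and call the results $V_1(z)$ and $V_2(z)$.

The upper half disc $D$ is simply connected, and $\mathrm{Im}\,x>0$ on it. So $V_1,V_2$ are holomorphic in $D$ once a path has been chosen. Their boundary values involve the complete integrals

$$P_1=\int_0^\infty\!\frac{dt}{\sqrt{x+\kappa^2\sinh^2t}},\qquad Q_1=\int_0^\pi\!\frac{d\phi}{\sqrt{x-\kappa^2\sin^2\phi}},\qquad R_1=\int_0^\pi\!\frac{d\phi}{\sqrt{\kappa^2-x\sin^2\phi}}.$$

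We obtain $P_2,Q_2,R_2$ by multiplying the three integrands by $\kappa^2e^{-t}\cosh t$, $\kappa^2\cos^2\phi$ and $\kappa^2-x\sin^2\phi$, respectively.

**The arc.** We choose the path as follows. It runs along the real axis from $o$ to $(1,\sqrt x)$, which contributes $P_i$. It then follows the real curve $y^2=x-\kappa^2\sin^2\varphi$, starting in the direction of increasing $\varphi$.

For $\theta<\theta_1$ this curve is an oval, and the path stays on its half $\varphi\ge0$. At $\theta_1$ the path avoids the node $\varphi=\pi/2$, by Sect. 3.2. It therefore varies continuously along the whole arc.

On the second piece $\omega_1=i\,d\varphi/y$ and $\omega_2=i\kappa^2\cos^2\varphi\,d\varphi/y+dy$. Hence

$$\mathrm{Re}\,V_1=P_1,\qquad\mathrm{Re}\,V_2=P_2+y-\sqrt x.\tag{3.9}$$

**The segment $(-1,0)$.** At $z=-1$ the path has made $N$ half turns with $y>0$, so $V_i=P_i+iNQ_i$. On the segment $\zeta$ is real and $v$ is real and nonzero. Consequently

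$$V_i=iNQ_i(x)+\int_0^{\zeta(z)}\omega_i,\tag{3.10}$$

where the last integral runs along the real axis. Thus $\mathrm{Im}\,V_i=NQ_i$. The last integral is analytic at $z=0$ and vanishes there, so $V_i=O(|z|^{1/2})$ as $z\to0$ in $D$.

**The segment $(0,1)$.** Let $k=\min(\Gamma/J,J/\Gamma)$. Then $x<0$ on $(0,k)$ and $x>0$ on $(k,1)$.

For $0<x<\kappa^2$ the curve has a branch point $\zeta_*=e^{i\varphi_*}$, with $\sin\varphi_*=\sqrt x/\kappa$. Let $\Omega_i(x)$ be twice the integral of $\omega_i$ along the radius from $o$ to $\zeta_*$. Deforming this radius so that it passes through $\zeta=1$ shows that $\mathrm{Im}\,\Omega_i=R_i$.

When $x$ is continued through the upper half plane to negative values, $\zeta_*$ moves into $(0,1)$ and $\Omega_i$ becomes real. For $x<0$ the real points of the curve with $|\zeta|<1$ form an oval through $o$, and $\Omega_i$ is the integral over half of it. There are three cases.

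- If $h>h'$, then $y(1)>0$. On $(k,1)$ the path is the real segment from $o$ to $\zeta(z)$. Since $|\zeta(k)|<1$, the integral is analytic at $z=k$, and for $z<k$ the path stays on the oval. So $V_i$ is real on $(0,1)$.
- If $h<h'$, then $y(1)<0$ and the path has gone round $\zeta_*$. So $V_i$ equals $\Omega_i$ plus a real integral of the previous kind, starting from $(0,-\kappa/2)$. Hence $\mathrm{Im}\,V_i=R_i$ on $(k,1)$, and $\mathrm{Im}\,V_i=0$ on $(0,k)$.
- If $h=h'$, then $y$ is even in $\theta$ and vanishes at $\theta=0$. This gives $\zeta-\zeta_*=O(\theta^3)$, while the next branch point is at a distance of order $\theta$. Near $z=1$, therefore, $V_i$ equals $\Omega_i/2$ plus the integral along the short segment from $\zeta_*$ to $\zeta(z)$. For real $z$ this segment lies on the oval, and $V_i$ is real on $(0,1)$.

In all cases $V_i$ is continuous up to the boundary, apart from at most a logarithmic singularity at $z=k$.

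We now know $\mathrm{Re}\,V_i$ on the arc and $\mathrm{Im}\,V_i$ on the diameter. These data determine $V_i$:

$$V_i(z)=\frac{1-z^2}\pi\left[\int_0^\pi\frac{\mathrm{Re}\,V_i(e^{i\theta})\,d\theta}{1-2z\cos\theta+z^2}+\int_{-1}^1\frac{\mathrm{Im}\,V_i(r)\,dr}{(r-z)(1-rz)}\right].\tag{3.11}$$

Indeed, the right side has the same boundary data. The difference of the two sides extends by reflection to the Riemann sphere, with finitely many singularities of logarithmic growth. These are removable, so the difference is constant. Being real on the diameter and imaginary on the arc, it is zero.

For $i=1$ the data depend only on the couplings, $N$ and $\kappa$. Inverting the integral in (3.10) near $z=0$ then gives $\zeta(z)$ up to a sign, which is fixed by $\zeta(1)=1$. Eqs. (3.5) and (3.6) then give $q$. Thus *$n$ and $\kappa$ determine $q$.*

It remains to impose $V_i(0)=0$ in (3.11). Define

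$$\mathcal G_i=\int_0^\pi P_i\,d\theta-N\int_{-1}^0Q_i\,\frac{dr}{|r|}+\mathbf 1_{h<h'}\int_k^1R_i\,\frac{dr}r,\tag{3.12}$$

with $x$ evaluated at the point of integration. By (3.9), the two conditions read

$$\mathcal G_1=0,\qquad \pi\,(E[q]-e_\infty)=\mathcal G_2.\tag{3.13}$$

Integrating the derivatives of $e^{-t}\sinh t\,(x+\kappa^2\sinh^2t)^{-1/2}$ and of $\sin\phi\cos\phi\,(x-\kappa^2\sin^2\phi)^{-1/2}$ gives

$$\partial_\kappa P_2=\kappa P_1,\qquad\partial_\kappa Q_2=\kappa Q_1.$$

Both $P_2$ and $Q_2$ vanish at $\kappa=0$. So for $h\ge h'$ we have $\mathcal G_2=\int_0^\kappa\kappa'\mathcal G_1(\kappa')\,d\kappa'$.

### 3.4 The Modular Equation

We now show that $\mathcal G_1=2G$. Let $I_0,K_0$ be the modified Bessel functions. We use

$$\int_0^\infty K_0(au)\cos(bu)\,du=\frac{\pi}{2\sqrt{a^2+b^2}},$$

valid also for imaginary $b$ with $|b|<a$. Together with Parseval's identity and $\pi I_0(u)=\int_0^\pi\cosh(u\sin\phi)\,d\phi$, it gives

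$$P_1=\frac2\pi\int_0^\infty\!K_0(u\sqrt x)K_0(\kappa u)\,du,$$

$$Q_1=2\int_0^\infty\!K_0(u\sqrt x)I_0(\kappa u)\,du,\qquad R_1=2\int_0^\infty\!I_0(u\sqrt x)K_0(\kappa u)\,du.$$

For $a\le b$ and $\rho(c)=(a^2+b^2-2abc)^{1/2}$ we have

$$\int_0^\pi K_0(\rho(\cos\theta))\,d\theta=\pi I_0(a)K_0(b),\qquad\int_0^\infty K_0(\rho(-\cosh t))\,dt=K_0(a)K_0(b),$$

$$\int_0^{\ln(b/a)}I_0(\rho(\cosh t))\,dt=I_0(b)K_0(a)-I_0(a)K_0(b).$$

The first two are the formulas of Graf and Macdonald [16]. In the third, the integrand $f$ is even in $t$, equals $1$ at the upper limit, and solves $(b\partial_b)^2f=\partial_t^2f+b^2f$. Hence both sides solve $(b\partial_b)^2W=b^2W$, with $W=0$ and $b\partial_bW=1$ at $b=a$.

Substituting in (3.12), we find for either sign of $h-h'$

$$\tfrac12\mathcal G_1=\int_0^\infty K_0(hu)\Big[I_0(h'u)K_0(\kappa u)-N\,K_0(h'u)I_0(\kappa u)\Big]du.\tag{3.14}$$

These integrals were evaluated by Bailey [17]:

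$$\int_0^\infty I_0(au)K_0(bu)K_0(cu)\,du=\frac1b\,\mathbf K(\mu_1)\mathbf K(\mu_2),$$

$$\mu_1\mu_2=\frac{a^2}{b^2},\qquad(1-\mu_1)(1-\mu_2)=\frac{c^2}{b^2}.$$

This holds when $b$ is large compared with $a$ and $c$. It extends by analyticity to the domain of $G$, because there the moduli either lie in $(0,1)$ or form a nonreal conjugate pair. Exchanging $a$ and $c$ replaces $\mu_i$ by $1-\mu_i$. So $\mathcal G_1=2G$, and (3.4) follows.

By (3.14), $G$ is strictly decreasing in $\kappa$. Hence $\kappa$ is unique, and so is $q$.

Finally let $h<h'$ and $p=h/h'$. As $\kappa\downarrow h'-h$, the moduli tend to $1/p\pm i0$. We have

$$\mathbf K(1/p\pm i0)=\sqrt p\,[\mathbf K(p)\pm i\mathbf K(1-p)],\qquad\mathbf K(1-1/p)=\sqrt p\,\mathbf K(1-p).$$

Therefore

$$hG\to p\,\big[\mathbf K(p)^2-n\,\mathbf K(1-p)^2\big].$$

A root $\kappa>h'-h$ requires this limit to be positive. So a stationary point of degree $n$ can exist only if $h/h'>p_n$.

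### 3.5 The Minimum

For $n=0$ the minimizer is $q_0=1$. Let $n\ge1$.

Any sequence in $\mathcal R_n$ has a subsequence that converges almost everywhere on the circle to an element of $\mathcal R_n$, since a Blaschke factor whose zero reaches the circle tends to a constant. So a minimizer $q$ exists. It is stationary among symbols of its own degree $d$. It is also normalized, by (3.8) and $E[-q]=-E[q]$. Thus $q=q_d$.

Suppose $d\le n-2$. Multiplying $q$ by $A_{\lambda+\epsilon}/A_\lambda$ changes $E$ by $\epsilon\,\kappa_dB(\lambda)C(\lambda)+O(\epsilon^2)$. This can be made negative, so $d\ge n-1$.

Suppose $d=n-1$, and let $h,h'$ still refer to $n$. From $A_\lambda-1=-(1-\lambda)(1+z)/(1-\lambda z)$ and $F_+=\kappa_{n-1}Z$ we get, as $\lambda\uparrow1$,

$$E[qA_\lambda^{\pm1}]-E[q]=(1-\lambda)\big[h'-h\mp\kappa_{n-1}Z(1)\big]+o(1-\lambda).$$

So $q_{n-1}$ is not minimal if $\kappa_{n-1}>h'-h$. This inequality is automatic for $h\ge h'$.

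For $h<h'$, evaluate the function $G$ of degree $n-1$ at $\kappa=h'-h$. Both moduli equal $p=h/h'$, and the value is $[\mathbf K(p)^2-n\mathbf K(1-p)^2]/h'$. Hence

$$\kappa_{n-1}>h'-h\iff h/h'>p_n,\tag{3.15}$$

with equality on the left exactly when $h/h'=p_n$.

So for $h/h'>p_n$ the minimizer has degree $n$, and $q_n$ exists. For $h/h'\le p_n$ there is no stationary point of degree $n$, and the minimizer is $q_{n-1}$. This completes the proof of Theorem 1. ∎

As checks, $n=0$ gives $\kappa=J$. For $n=1$ one finds the mean field state $q_1=A_{\Gamma/2J}$, with $\kappa=\Gamma^2/4J$. At $J/\Gamma=p_3=(2+\sqrt3)/4$ one finds $q_2=A_{2-\sqrt3}/A_{\sqrt3-1}$, with $\kappa=\Gamma-J$ as (3.15) requires.

## 4 Critical Properties

Throughout this section the state is the minimizer in $\mathcal R_{2m+1}$, that is, with at most $\chi=2^m$ kept states. We consider three observables:

- the magnetization $M$, defined by $M^2=\lim_{r\to\infty}\langle\sigma^z_0\sigma^z_r\rangle$;
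- the correlation length $\xi$, defined as the decay length of the fermion correlations $\hat q_r$;
- the gap $\Delta$, defined as the least mean energy needed to reverse one pair $ia(qf)b(f)$.

Let $\Lambda(\tau)$ be the modular lambda function. We put

$$\kappa_n^*=\Big|\Lambda\Big(\tfrac{1+i\sqrt{4n+3}}2\Big)\Big|\sim16\,e^{-\frac\pi2\sqrt{4n+3}},\qquad\delta=\frac{|\Gamma-J|}{\max(\Gamma,J)}=1-k.$$

**Theorem 2.**

1. *$M>0$ if and only if $g>g_c(\chi):=p_{2m+1}/2$. As $g\downarrow g_c(\chi)$, the ratio $M/(g-g_c(\chi))^{1/2}$ tends to a positive constant.*
2. *At $\Gamma=J$ one has $\kappa_n=J\kappa_n^*$ and, as $n\to\infty$,*

$$E[q_n]-e_\infty=32J\Big(\sqrt{4n+3}+\frac1\pi+o(1)\Big)e^{-\pi\sqrt{4n+3}}.\tag{4.1}$$

3. *Uniformly in the range $16(m+1)\,\kappa^*_{2m}\le\delta\le\frac12$, as $m\to\infty$,*

$$\delta<1-e^{-1/\xi}\le8\delta,\qquad\Delta=2|\Gamma-J|\,\big(1+O(m^{-2})\big),$$

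$$M=(1-\Gamma^2/J^2)^{1/8}\big(1+O(m^{-1/4})\big)\quad(J>\Gamma).$$

**Zeros of the Symbol.** Let $h>h'$. On $(0,k)$ the ratio $V_1/\Omega_1$ counts the half turns made on the oval. It tends to $0$ as $z\uparrow k$, because $\Omega_1$ diverges there. It tends to $N$ as $z\downarrow0$, by (3.10) and $\Omega_1\sim iQ_1\sim\pi/\sqrt{|x|}$.

Wherever $V_1/\Omega_1=j$ is an integer, $\zeta=0$ and $v=(-1)^j\kappa/2$. The values $j=1,\dots,n$ therefore account for all zeros of $BC$, each value being taken once:

$$k>\lambda_1>\dots>\lambda_n>0.$$

By (3.5), $Zy=\kappa/2$ at the zeros of $B$, while $Zy=-\kappa/2$ at the zeros of $C$ and at $z=0$. So the zeros belong alternately to $B$ and $C$, with $\lambda_n$ a zero of $B$. In particular

$$\deg B=\lceil n/2\rceil,\qquad\deg C=\lfloor n/2\rfloor.\tag{4.2}$$

By the compactness and uniqueness of Sect. 3.5, the zeros of $q_n$ vary continuously with $g$. Hence (4.2) holds whenever $q_n$ exists.

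**Critical Coupling $g_c$.** By Wick's theorem, $\langle\sigma^z_0\sigma^z_r\rangle$ is the $r\times r$ Toeplitz determinant with symbol $-q/z$.

For even $n$ this symbol has winding number $-1$. The Toeplitz matrices are contractions whose smallest singular value tends to zero, so $M=0$.

For odd $n$ the symbol is $e^{i\psi}$, with $\psi$ smooth, periodic and odd. The strong Szegő theorem [18] states that

$$M^2=e^{-\|\psi\|^2},\qquad\|\psi\|^2:=\sum_{r\ge1}r|\hat\psi_r|^2.\tag{4.3}$$

Put $\epsilon_j=1$ for the zeros of $B$ and $\epsilon_j=-1$ for those of $C$. Then $i\hat\psi_r=\sum_j\epsilon_j\lambda_j^r/r$ for $r\ge1$, and

$$M^2=\prod_{j,l}(1-\lambda_j\lambda_l)^{\epsilon_j\epsilon_l}>0.\tag{4.4}$$

By Theorem 1, the state is therefore ordered exactly when $J/\Gamma>p_{2m+1}$. The standard expansion of $k_n$ gives $\tfrac12-g_c(\chi)\sim8e^{-\pi\sqrt{2m+1}}$. The first values are listed in Table 1.

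**Onset of the Magnetization.** Let $n=2m+1$ and $g\downarrow g_c(\chi)$. Then $q_n\to q_{n-1}$. By (4.2), exactly one zero $\lambda$ of $B$ reaches the circle. It is real, and it tends to $+1$ because $q_{n-1}$ is normalized. By (4.4), $M^2/(1-\lambda)$ has a positive limit.

Also $\kappa_n=JB(0)^2$ tends to $\kappa_{n-1}$, which equals $\Gamma-J$ at the transition. So $\theta_1\to0$.

The function $y$ vanishes at some angle below $\theta_1$, and there $\sin\varphi\ge(\Gamma-J)/\kappa_n\to1$. Since $\varphi(\theta_1)<\pi/2$, it follows that $\varphi(\theta_1)\to\pi/2$. Now

$$\varphi=2\arctan\Big(\frac{1+\lambda}{1-\lambda}\tan\frac\theta2\Big)+O(\theta),$$

and so $1-\lambda\sim\theta_1$.

By (3.2), $\mu_{1,2}=(h'/h)e^{\pm i\theta_1}$. Put $\tau=i\mathbf K(\mu_1)/\mathbf K(1-\mu_1)$, so that $\mu_1=1-\Lambda(\tau)$. The modular equation says $|\tau|=\sqrt N$, and at the transition $\tau=-1+i\sqrt n$.

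At that point the circle $|\tau|=\sqrt N$ crosses the line $\mathrm{Re}\,\tau=-1$ at the angle $\arctan\sqrt n$. The map $\tau\mapsto\ln\mu_1$ is conformal there and sends this line to the real axis. Hence $\theta_1\sim\sqrt n\,(g-g_c)/g_c$, which proves part 1.

**Energy at $\Gamma=J$.** Let $\tau=(1+i\sqrt{4n+3})/2$. Since $\tau-1=-\bar\tau$, the identity $1-\Lambda(\tau-1)=1/(1-\Lambda(\tau))$ shows that $\mu_1=1-\Lambda(\tau)$ has modulus one. Moreover $|\tau|^2=N$. So $\mu_1$ and $\mu_2=\bar\mu_1$ solve the modular equation, and $\kappa_n=J\kappa^*_n$.

Set $J=1$ and $\ell(\kappa)=\frac12\ln(16/\kappa)$. The logarithmic expansion of $\mathbf K$ gives

$$G(\kappa)=\ell^2-\tfrac{\pi^2}{16}(4n+3)+O\big(\kappa(\ell^2+N)\big).$$

Inserting this in (3.4), we obtain

$$E[q_n]-e_\infty=\tfrac18\kappa_n^2\big(\sqrt{4n+3}+1/\pi\big)+O(N\kappa_n^3),$$

which proves part 2.

By (3.14), $G$ increases with $h'$ and decreases with $N$. Hence $\kappa_n^*$ decreases with $n$, and $\kappa_n\le h\kappa_n^*$ whenever $h\ge h'$.

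For part 3, take $n=2m$ if $\Gamma>J$ and $n=2m+1$ if $J>\Gamma$, so that $h>h'$. In the stated range of $\delta$,

$$\kappa_n\le\frac{h\delta}{8N}.\tag{4.5}$$

By (3.15) and Theorem 1, the minimizer in $\mathcal R_{2m+1}$ is then $q_n$.

**Correlation Length Exponent $\nu$.** The poles of $q_n$ give $e^{-1/\xi}=\lambda_1$, and we know that $\lambda_1<k=1-\delta$.

For the opposite bound put $t_j=(1+\lambda_j)/(1-\lambda_j)\le2/\delta$. Differentiating (3.5) with respect to $\theta$ at $\theta=0$ gives

$$(\Gamma-J)\sum_j\epsilon_jt_j+J=\kappa_n\Big(1+\sum_jt_j\Big).$$

The right side is at most $h/4$ by (4.5), while $J\ge h/2$. The sum on the left alternates, so its modulus is at most $t_1$. Thus $\delta\,t_1\ge1/4$, which gives $1-\lambda_1\le8\delta$. Hence $\nu=1$.

**Gap Exponent $s$ and Dynamical Exponent $\mathsf z$.** Reversing the pair $ia(qf)b(f)$ costs the mean energy $2\oint|f|^2y$. So $\Delta=2\min y$. By (3.6),

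$$2\sqrt{h^2\delta^2-\kappa_n^2}\le\Delta\le2h\delta.$$

With (4.5) this proves the estimate for $\Delta$. Hence $s=1$ and $\mathsf z=s/\nu=1$.

**Magnetic Exponent $\beta$.** Let $J>\Gamma$. The ground state has a phase $\psi_\infty$ with $\|\psi_\infty\|^2=-\frac14\ln(1-k^2)$, which is Pfeuty's formula [19]. In our range of $\delta$ this quantity is $O(\sqrt N)$.

Since $y>0$, Eq. (3.5) gives

$$\psi-\psi_\infty=\eta=-\arcsin\frac{\kappa_n\sin\varphi}{|w|}.$$

For real $f$, the quantity $\|f\|^2$ is a constant multiple of $\iint|f(z)-f(z')|^2|z-z'|^{-2}d\theta\,d\theta'$. This seminorm therefore obeys the Leibniz inequality and the Lipschitz chain rule.

We have $\|\sin\varphi\|=\sqrt N/2$, because $\sum r|\hat Z_r|^2=\deg Z$. Comparison with $1/(h(1-kz))$ gives $\|1/|w|\|\le1/(2\sqrt2\,h\delta)$. On the range that occurs, the arcsine has Lipschitz constant at most $2/\sqrt3$. Therefore

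$$\|\eta\|\le\frac{\sqrt N\,\kappa_n}{h\delta}\le\frac1{8\sqrt N}.$$

By (4.3),

$$\Big|\ln M-\tfrac18\ln(1-k^2)\Big|\le\|\psi_\infty\|\,\|\eta\|+\tfrac12\|\eta\|^2=O(N^{-1/4}).$$

Hence $\beta=1/8$. This completes the proof of Theorem 2. ∎

**Table 1.** Critical point for $\chi$ kept states. The singular moduli are taken from [14]. The last column quotes the numerical values of [10], obtained without any Gaussian restriction.

| $\chi$ | $(J/\Gamma)_c=p_{2m+1}$ | $g_c(\chi)$ | $(\Gamma/J)_c$ | Ref. [10] |
|---|---|---|---|---|
| 1 | $1/2$ | 0.25 | 2 | 2 |
| 2 | $(2+\sqrt3)/4$ | 0.4665 | 1.0717968 | 1.0717967 |
| 4 | $\frac12+\sqrt{\sqrt5-2}$ | 0.4929 | 1.0143343 | 1.0143343 |
| 8 | $(8+3\sqrt7)/16$ | 0.4980 | 1.0039371 | – |

**Table 2.** Critical properties of the ITF model. The first three rows are quoted from [3].

| Method | $g_c$ | $\nu$ | $\mathsf z$ | $\beta$ | $s$ |
|---|---|---|---|---|---|
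| Block RG | 0.3916 | 1.4820 | 0.5515 | 0.4086 | 0.8173 |
| DMRG(PV) | 0.3790 | 1.4073 | 0.5353 | 0.3767 | 0.7534 |
| DMRG(FP) | 0.4011 | 1.5177 | 0.5647 | 0.4285 | 0.8570 |
| This work, $m\to\infty$ | $1/2$ | 1 | 1 | $1/8$ | 1 |
| Exact solution | $1/2$ | 1 | 1 | $1/8$ | 1 |

## 5 Conclusions

We have obtained analytic fixed points of the DMRG for the ITF model with any number $\chi=2^m$ of kept states. No target state has to be supplied, since the state is fixed by the variational principle. The stationarity equation becomes linear in terms of an elliptic integral, and its solvability condition is a modular equation.

With two kept states the critical coupling is $g_c=(2+\sqrt3)/8=0.4665$, compared with at best $0.4011$ in [3]. As $m$ grows, the critical point and all four exponents considered there become exact, with explicit error bounds.

The limits of the result are as follows. Our states are fixed points in the full space of matrix product states, but we have proved that they are global minima only among real, translation invariant Gaussian states. Table 1 suggests that they are the unrestricted minima near the transition for $\chi=2$ and $4$, but we have not proved this. For large $\chi$ they cannot be the unrestricted minima at $\Gamma=J$. General matrix product states converge there as a power of $\chi$ [20], while (4.1) is slower, in line with the inefficiency of Gaussian states found in [21]. We have also not studied the convergence of the DMRG iteration towards these fixed points.

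It would be interesting to see whether the same method solves the truncated corner transfer matrix equations of [8].

## References

1. S. R. White, Phys. Rev. Lett. **69** (1992) 2863.
2. S. Östlund and S. Rommer, Phys. Rev. Lett. **75** (1995) 3537.
3. M. A. Martín-Delgado and G. Sierra, *Analytic Formulations of the Density Matrix Renormalization Group*, Int. J. Mod. Phys. A **11** (1996) 3145.
4. A. Fernandez-Pacheco, Phys. Rev. D **19** (1979) 3173.
5. G. Evenbly and S. R. White, Phys. Rev. Lett. **116** (2016) 140403; J. Haegeman et al., Phys. Rev. X **8** (2018) 011003.
6. I. Peschel, M. Kaulke and Ö. Legeza, Ann. Phys. (Leipzig) **8** (1999) 153.
7. M. M. Rams, V. Zauner, M. Bal, J. Haegeman and F. Verstraete, Phys. Rev. B **92** (2015) 235150.
8. S. K. Tsang, J. Stat. Phys. **20** (1979) 95; R. J. Baxter, J. Stat. Phys. **19** (1978) 461.
9. N. G. Jones, J. Bibo, B. Jobst, F. Pollmann, A. Smith and R. Verresen, arXiv:2105.12143, Appendix B.
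10. C. Liu, L. Wang, A. W. Sandvik, Y.-C. Su and Y.-J. Kao, Phys. Rev. B **82** (2010) 060410, arXiv:1002.1657.
11. N. Schuch and B. Bauer, *Matrix product state algorithms for Gaussian fermionic states*, arXiv:1906.10144.
12. N. Bultinck, D. J. Williamson, J. Haegeman and F. Verstraete, Phys. Rev. B **95** (2017) 075108.
13. V. Zauner-Stauber, L. Vanderstraeten, M. T. Fishman, F. Verstraete and J. Haegeman, Phys. Rev. B **97** (2018) 045145.
14. J. M. Borwein and P. B. Borwein, *Pi and the AGM*, Wiley (1987).
15. L. Meier and D. G. Luenberger, IEEE Trans. Automat. Control **12** (1967) 585.
16. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, Cambridge University Press (1944).
17. W. N. Bailey, J. London Math. Soc. **11** (1936) 16. For the form used here see D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, arXiv:0801.0891, Sect. 3.3.
18. A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices*, Springer (1999).
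19. P. Pfeuty, Ann. Phys. (N.Y.) **57** (1970) 79.
20. F. Verstraete and J. I. Cirac, Phys. Rev. B **73** (2006) 094423; Y. Huang, arXiv:1903.10048.
21. A. Franco-Rubio and J. I. Cirac, *Gaussian matrix product states cannot efficiently describe critical systems*, arXiv:2204.02478.
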